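\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assertion}{Assertion}
\newtheorem{result}{Result}
\def\eps{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\kp{\kappa}
\def\dt{\delta}
\def\pt{\partial}
\def\calP{{\cal P}}
\def\calS{{\cal S}}
\def\calT{{\cal T}}
\def\calC{{\cal C}}

\begin{document}

\begin{center}
{\Large\bf Autoresonance up to the separatrix and a threshold for escape in a forced pendulum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We consider a pendulum driven by a force of small amplitude $\eps$ whose frequency slowly decreases through the frequency of linear oscillations. Neishtadt, Vasiliev and Artemyev predicted from averaged equations that a pendulum captured into resonance at a small amplitude later escapes from it in the domain of oscillations. We treat the exact equation and show that this scenario has a sharp threshold in the initial action, $I_*\approx2.24\,\eps\ln^2\eps$. Above the threshold, most captured solutions escape. Below it, most solutions stay in the resonance until they reach the separatrix. The latter happens to every solution whose initial action is a small enough fraction of $I_*$, in particular to the pendulum initially at rest. We find the energy at which the resonance ends on both sides of the threshold. Far above the threshold we prove the previously predicted formula.

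\section{Introduction}

A weak force of constant frequency cannot swing a pendulum far from rest, since the pendulum's own frequency drops as the amplitude grows. If the frequency of the force is slowly lowered through the linear frequency, the pendulum can lock to the force and follow it to large amplitudes. This is autoresonance \cite{V,McM,FF}. The resonant energy then approaches the energy of the separatrix, and one may ask how long the locking survives.

An answer was proposed by Neishtadt, Vasiliev and Artemyev \cite{NVA}. Near the resonance they reduce the averaged system to an ``inner pendulum'', and they place the escape at the moment when its separatrix has shrunk to the area $2\pi I_0$ enclosed by the captured trajectory. Let $\eps$ be the amplitude of the force and $\kp$ the elliptic modulus, equal to $1$ on the separatrix of the original pendulum. Their estimate can be written as
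\begin{equation}
1-\kp\approx\frac{\pi^4}{512}\,\frac{I_0^2}{\eps\,\ln^3(\eps/I_0^2)} .
\label{old}
\end{equation}
For $I_0$ of order $\eps^{2/3}$ this is of order $\eps^{1/3}|\ln\eps|^{-3}$. The derivation is supported by numerical integration but has no error bounds, and its approximations deteriorate near the separatrix. Related work does not settle the question. Kiselev \cite{Kis} studies escape within a reduced resonance equation. Neishtadt and Okunev \cite{NO} justify averaging near separatrices for solutions that are not captured. Soskin and Mannella \cite{SM} describe the contact of a resonance with the separatrix at a constant driving frequency. The Hamiltonian (\ref{F}) below is a rescaled form of the one they use.

In the present paper we follow solutions of the exact equation from the capture to the end of the resonance. We show that the outcome changes at the initial action
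\begin{equation}
I_*=j_*\,\eps\ln^2\eps,\qquad
j_*=\frac8{\pi^2}\int_0^{e}\arcsin\sqrt{v(1-\ln v)}\;dv\approx2.24 .
\label{thr}
\end{equation}
Every solution with $I_0/I_*$ small enough, including the one starting at rest, reaches the separatrix without escaping (Result~1). For $I_0$ of order $I_*$, most solutions escape if $I_0>I_*$ and reach the separatrix if $I_0<I_*$, and a new formula replaces (\ref{old}) (Result~2). For $I_0\gg I_*$ we prove (\ref{old}) in the domain of automatic capture (Result~3).

We consider a linear frequency sweep in the adiabatic range (\ref{range}). Reaching the separatrix means that the unperturbed energy attains its separatrix value. We do not claim that the pendulum then turns over, and we do not study the motion after the end of the resonance.

\section{Capture into resonance and growth to finite amplitudes}

With the linear frequency scaled to one, the Hamiltonian is
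\begin{equation}
H=H_0+\eps Q\sin\psi,\qquad H_0=\frac{P^2}2-\cos Q,\qquad \dot\psi=\om=1+\Delta-\dt t ,
\label{H}
\end{equation}
where $\psi(0)$ is arbitrary. Put $w=1-H_0$, $\kp^2=1-w/2$ and $\ell=\ln(1/\eps)$. The half-period of the unperturbed oscillations is
\begin{equation}
T(w)=2K(\kp)=\ln(32/w)+O(w\ln w),\qquad w\to0 .
\label{T}
\end{equation}
In the action-angle variables $(I,\varphi)$ of $H_0$ one has $Q=2A\sin\varphi+\dots$, with odd harmonics only. Here $A=2/\cosh(\pi K'/2K)$, so that $A\approx\sqrt{I/2}$ at small $I$ and $A\to2$ at the separatrix \cite{NVA}. The subscript $R$ marks resonant values, defined by $T(w_R)=\pi/\om$.

Fix $N\ge2$ and $0<\beta_0<1$, and then a sufficiently small $\Delta=\Delta(N)>0$. We consider initial data in the disc $I_0=I|_{t=0}\le a$ and let $\eps\to0$ with
\begin{equation}
\eps\ell^2\le a\le(1-\beta_0)\,\tfrac34(32\eps)^{2/3},\qquad \eps^N\le\dt=o(\eps\sqrt a).
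\label{range}
\end{equation}
For $a$ of order $\eps^{2/3}$ the upper bound on $\dt$ is the adiabaticity condition $\dt\ll\eps^{4/3}$ of \cite{NVA}. The words ``for most initial data'' mean ``outside a set of area $o(a)$''. The letters $c,C$ denote positive constants independent of $\eps$, and $x\asymp y$ means $cy\le x\le Cy$.

Define $t_n$ by $\psi(t_n)=n\pi$ and put $\om_n=\om(t_n)$, so that $\om_{n+1}^2=\om_n^2-2\pi\dt$. Let $n_1$ be the first index with $\om_n\le1/2$. Number the consecutive zeros $\tau_n$, $n\ge n_1$, of $Q(t)$ starting from the one nearest to $t_{n_1}$. The phase lag of the pendulum is
\[
\theta_n=\om_n(\tau_n-t_n).
\]
We shall see that $\theta_{n_1}=o(1)$. We say that the resonance \emph{ends by escape} if a zero with $|\theta_n|\ge\pi$ occurs before $H_0$ has reached $1$. It \emph{ends at the separatrix} if $H_0$ reaches $1$ first. The value of $\kp_R$ at the end is denoted by $\kp_{end}$.

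We describe the motion by slowly varying maps of the following kind. Let $F(\xi,u)$, with $\xi\in\mathbb R^2$ and $0\le u\le1$, be a real analytic Hamiltonian with vector field $X_F$. Let $D_u$ be a continuous family of closed discs filled with level curves of $F$. The only critical point of $F$ in $D_u$ is assumed to be a nondegenerate extremum. Denote by $J(\xi,u)$ the area enclosed by the level curve through $\xi$. Let $\xi_{n+1}=\Phi_{u_n}(\xi_n)$, $u_n=n\sigma\le1$, where the maps $\Phi_u$ are real and area-preserving. Assume that $F$ and $\Phi$ are holomorphic in $(\xi,u)$ in a fixed complex neighbourhood of the family of discs, and that there
\begin{equation}
\Phi_u={\rm id}+\nu X_F+O(\nu\eta),\qquad \nu+\sigma/\nu=O(\eta),
\label{map}
\end{equation}
with $\eta$ small enough.

\begin{assertion}
As long as the orbit stays in the discs,
\begin{equation}
\bigl|\sqrt{J(\xi_n,u_n)}-\sqrt{J(\xi_0,0)}\bigr|\le C\bigl(\eta+\sigma^{-1}e^{-c/\nu}\bigr).
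\label{adi}
\end{equation}
The constants are uniform over compact families of such Hamiltonians. Moreover, $c$ can be prescribed arbitrarily if the discs are reduced to $\{J\le r\}$ with a small enough $r=r(c)>0$.
\end{assertion}

\begin{proof}
Pass to Cartesian action-angle coordinates $\zeta\in\mathbb C$ of $F$, in which $J=\pi|\zeta|^2$. They are analytic in $(\xi,u)$, also at the extremum. Their dependence on $u$ adds $O(\sigma)$ to the map, so (\ref{map}) is preserved.

We use Neishtadt's interpolation theorem \cite{N84,BG}, in the form given in \cite[Theorem~5.1]{GV}. A symplectic map that is $O(\nu)$-close to the identity in a fixed complex neighbourhood of a disc differs, in a smaller neighbourhood, by $O(\mu)$, $\mu=e^{-c/\nu}$, from the time-one map of a Hamiltonian field. This field equals $\Phi_u-{\rm id}+O(\nu^2)$. It is a finite part of the formal interpolation series, and so is holomorphic in $u$.

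Thus its Hamiltonian is $\nu(F+O(\eta))$. The Cartesian action-angle coordinates of this Hamiltonian differ from $\zeta$ by $O(\eta)$, and by the Cauchy estimate their $u$-derivative is $O(\eta)$. In these coordinates one step changes the radius by $O(\sigma\eta+\mu)$. Summing over $1/\sigma$ steps gives (\ref{adi}).

For the last claim, call the new coordinates $\zeta$ again and treat $\zeta,\bar\zeta$ as independent variables in a small polydisc. There $\Phi_u=R+O(\mu)$, where $R$ is the rotation by an angle $\nu\alpha(\zeta\bar\zeta,u)$ with $|\alpha|\asymp1$. Hence $R^{-1}\Phi_u={\rm id}+X_h+O(\mu^2)$ with $h=O(\mu)$. Expand $h=\sum h_k$ in angular harmonics and put
\[
\chi=\sum_{0<|k|\le c_1/\nu}\frac{h_k}{e^{ik\nu\alpha}-1}.
\]
For small $c_1$ the denominators have modulus at least a constant times $\nu$. Conjugation by the time-one map of $\chi$ removes these harmonics with an error $O(\mu^{3/2})$, and $h_0$ is absorbed into $R$. Since $h_k$ vanishes to order $|k|$ at the origin, the other harmonics sum to $O(\mu q^{c_1/\nu})$ on the polydisc contracted by a factor $q$. This is $O(\mu^2)$ for a small constant $q$. So $c$ has been replaced by $3c/2$. We repeat this finitely many times. All the changes of variables are holomorphic in $u$ and $O(\eta)$-close to the identity, so the same summation applies.
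\end{proof}

We now follow the pendulum, starting with the range $\om-1\ge\eps^{1/6}$. In the variables $\eps^{-1/3}(P,Q)$ the Hamiltonian is that of a harmonic oscillator, plus $\eps^{2/3}$ times a polynomial in these variables and $e^{\pm i\psi}$, plus $O(\eps^{N+1})$. Apply the usual nonresonant normalization. A fixed number of steps involves finitely many divisors $k+l\om$, and for small $\Delta$ all of them are at least $\om-1$ in modulus. Each step multiplies the angle-dependent part by
\[
O\bigl(\eps^{2/3}(\om-1)^{-1}+\dt(\om-1)^{-2}\bigr)=O(\eps^{1/2}),
\]
and changes the scaled variables by $O(\eps^{1/2})$. After finitely many steps that part is $O(\eps^{N+1})$, while the time is at most $\eps^{-N}$. Hence $\sqrt I=\sqrt{I_0}+O(\eps^{5/6})$ in this range.

For $1/2\le\om\le1+\eps^{1/6}$ we use $z=\sqrt{2I}\,e^{i\gamma}$, $\gamma=\varphi-\psi$, and the maps $z(t_n)\mapsto z(t_{n+1})$. At frozen $\om$ the Hamiltonian $H_0-\om I+\eps Q\sin\psi$ is $\pi$-periodic in $\psi$, with average
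\begin{equation}
\bar H=H_0(I)-\om I+\eps A(I)\cos\gamma .
\label{av}
\end{equation}
Let $J$ be the area enclosed by a level curve of $\bar H$ around its maximum. At $\om=1+\eps^{1/6}$ we have $\sqrt J=\sqrt{2\pi I}+O(\eps^{5/6})$.

Divide the range of $\om$ into a central block $|\om-1|\le M_0\eps^{2/3}$, with $M_0$ large, and dyadic blocks $|\om-1|\asymp d$. In each block take $u$ affine in $\om^2$ and use the coordinates of the following table, in which $S$ is the unit of area. The central block is the first row with $d=\eps^{2/3}$.
\[
\begin{array}{c|c|c|c|c|c}
\text{block}&\xi&S&\nu&\sigma&\eta\\\hline
\om-1\asymp d&z/\sqrt S&\eps^{2/3}&d&\dt/d&d+\dt/d^2\\
1-\om\asymp d&\bigl((I-I_R)/S,\gamma\bigr)&\eps^{1/2}d^{1/4}&S&\dt/d&S+\dt/S^2
\end{array}
\]
In these coordinates the vector field is holomorphic and $O(\nu)$. In the second row the shift of $I_R$ adds $O(\dt/S)$ per step. Integration over one step therefore gives (\ref{map}), with $F=\pi\bar H/(\om\nu S)$ up to an additive constant.

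It remains to check the geometry. Outside the central block, $F$ is close to a harmonic oscillator (first row) or to a pendulum (second row). In the second row the area $2\pi a$ is a small fraction of $S$. In the central block $\bar H$ reduces to the standard Hamiltonian
\[
(1-\om)|z|^2/2-|z|^4/64+(\eps/2)\,{\rm Re}\,z .
\]
Its separatrix is born as a cardioid of area $\frac32\pi(32\eps)^{2/3}$, and the area of the region of closed curves around the maximum increases afterwards \cite{N75,NVA}. By (\ref{range}), curves of area up to slightly more than $2\pi a$ stay away from this separatrix.

Thus Assertion~1 applies in all blocks with uniform constants, and its exponential term is negligible. A block changes the unscaled $\sqrt J$ by $O(\sqrt S\,\eta)$. These errors form geometric series, and we obtain
\begin{equation}
\sqrt J=\sqrt{2\pi I_0}+O(\eps^{1/2}+\dt/\eps)=\sqrt{2\pi I_0}+o(\sqrt a).
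\label{cap}
\end{equation}
By induction over the blocks, this estimate also keeps the orbit in the discs. So every solution with $I_0\le a$ is captured. At the time $t_{n_1}$ it has $I-I_R=O(\sqrt\eps)$ and $\gamma=o(1)$, whence $\theta_{n_1}=o(1)$.

\section{Captured pendulum on its way to the separatrix}

From now on we use the map from one zero of $Q$ to the next, and call the motion between them a \emph{swing}. Replace $Q$ by $(-1)^nQ$ and $\psi$ by $\psi-n\pi$, and put $s=t-\tau_n$. A swing then solves
\begin{equation}
\ddot Q+\sin Q=-\eps\sin\psi,\quad \psi=\vartheta+\om s-\dt s^2/2,\quad Q(0)=0,\quad \dot Q(0)=\sqrt{4-2w},
\label{swing}
\end{equation}
where $w=w_n=w(\tau_n)$, $\vartheta=\theta_n-\dt\theta_n^2/(2\om_n^2)$ and $\om=\om_n-\dt\theta_n/\om_n$. Let $\calT$ be its duration and $w'$ the final value of $w$.

\begin{assertion}
Let $0<d\le1$ and $L=T(d)$. For a small absolute constant $c$, the functions $\calT$ and $w'$ are holomorphic in the domain $|w-d|,|\eps|\le cd$, $|{\rm Im}\,\vartheta|\le1$, $|\om|\le2$, $|{\rm Im}\,\om|\le1/L$, $|\dt|\le L^{-2}$. There
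\begin{equation}
\begin{split}
\calT&=T(w)+O(\eps/d),\\
w'-w&=\eps\bigl[\pi A(w)\sin\vartheta+O\bigl(|\om T(w)-\pi|+|\eps|/d+|\dt|L^2\bigr)\bigr].
\end{split}
\label{ret}
\end{equation}
For real parameters, $H_0<1$ during the swing.
\end{assertion}

\begin{proof}
Work in a domain twice as large. The force is $O(\eps)$ for complex $s$ within distance $1$ of $[0,L]$. Let $Q_0$ be the real unperturbed swing with $w=d$, and put $y=|Q-Q_0|+|\dot Q-\dot Q_0|+C|\eps|$. For complex $|x|\le1$ we have $|\sin(Q_0+x)-\sin Q_0|\le|x|+|x|^3$. Therefore $\dot y\le y+y^3$, and $y\le2y(0)e^s$ as long as this bound is small. Since $e^L\le C/d$, we get $y\le Cce^{s-L}$ on $[0,L]$.

Now $Q_0(L)=0$ and $|\dot Q_0(L)|\ge\sqrt2$. The implicit function theorem gives a holomorphic $\calT$ with $|\calT-L|\le1$, and the Schwarz lemma in $\eps$ gives the first formula.

The bound on $y$ also gives $\int|\dot Q|\,|ds|\le C$. Since $\dot w=\eps\dot Q\sin\psi$, the variation of $w$ during the swing is $O(\eps)$, which proves the last claim. Further,
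\[
(w'-w)/\eps=\int_0^\calT\dot Q\sin\psi\,ds
\]
is a bounded holomorphic function. At $\eps=\dt=0$, $\om=\pi/T(w)$ it is a Fourier coefficient, equal to $\pi A\sin\vartheta$. Cauchy estimates in $\eps,\dt,\om$ give the second formula.
\end{proof}

On the section $Q=0$ the invariant area is $|dw\wedge dt|$. Hence the initial data are mapped injectively, with preservation of area, to the variables $\calP=(w_n-w_R)/\om_n$ and $\theta=\theta_n$, where $w_R=w_R(\om_n)$. In these variables the inner pendulum of \cite{NVA} has the Hamiltonian $\frac12g\calP^2-\eps A(w_R)\cos\theta$ with $g=\om^3|T'(w_R)|/\pi$. The area inside its separatrix is
\begin{equation}
\calS=16\sqrt{\eps A/g}=(1+o(1))\frac{16\sqrt2}{\pi}\sqrt{\eps w_R|\ln w_R|^3},\qquad w_R\to0 .
\label{S}
\end{equation}
Let $J$ now refer to its level curves. At $n=n_1$ we have $\calP=-(I-I_R)+O(\eps)$ and $\theta=-\gamma+O(\sqrt\eps)$. The scaled Hamiltonian agrees with that of (\ref{av}) up to sign and $O(\sqrt\eps)$. So the change of description changes $\sqrt J$ by $O(\eps^{3/4})$ only.

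Consider a dyadic block $w_R\asymp d\ge M\eps\ell$, with $M$ large, and put $L=T(d)$, $\xi=(\calP/S,\theta)$. Then (\ref{map}) holds for the inner pendulum with
\begin{equation}
S=\sqrt{\eps dL^3},\quad \nu=\sqrt{\frac\eps{dL}},\quad \sigma\asymp\dt L^3,\quad \eta=\sqrt{\frac{\eps L}d}+\frac{\dt\,dL^3}\eps .
\label{par}
\end{equation}
Indeed, $w/w_R-1=O(\sqrt{\eps L/d})$ for bounded $\xi$. This quantity bounds $\om T(w)-\pi$, $A(w)-A(w_R)$ and the relative error of linearizing $T$. We also have
\[
\theta_{n+1}-\theta_n=\om_n\calT-\pi+O(\dt L^2),
\]
and the error of $\calT$ in (\ref{ret}) contributes $O(\nu^2)$ here. Finally, $w_R$ moves by $O(d\sigma)$ per step, which gives the second term of $\eta$.

In these blocks $\nu\le C/(\ell\sqrt M)$. The exponential term in (\ref{adi}) is therefore $O(\eps)$ once $M=M(N)$ is large. The other term contributes
\[
\sqrt S\,\eta=\eps^{3/4}d^{-1/4}L^{5/4}+\dt\eps^{-3/4}d^{5/4}L^{15/4}.
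\]
Let $d_0\ge M\eps\ell$ be such that $\calS\ge4\pi a$ for $w_R\ge d_0$, $\om\le1/2$. Summing over the blocks and using (\ref{cap}), we find that every solution stays in the resonance down to $w_R=d_0$, with
\begin{equation}
\bigl|\sqrt J-\sqrt{2\pi I_0}\bigr|\le C\sqrt\eps\,\ell\,(\eps\ell/d_0)^{1/4}+o(\sqrt a).
\label{tr}
\end{equation}
This estimate keeps $J$ below $\frac34\calS$ by induction, so $C$ does not depend on $M$ or $d_0$.

The inner pendulum ceases to be a valid model when $w_R\asymp\eps\ell$. To treat this range, let $a=j_1\eps\ell^2$ with a fixed $j_1\ge1$, and put
\[
v=\frac{\pi w_n}{4\eps\ell^2\om_n},\qquad \la=\frac{\pi w_R}{4\eps\ell^2\om_n},\qquad \nu=\frac\pi\ell .
\]
The unit of area in the plane $(v,\theta)$ is $4\eps\ell^2/\pi$. For $\ell^{-3}\le\la\le C$, formula (\ref{T}) gives
\begin{equation}
\pi/\om=\ell-\ln(\la\ell/8)+o(1),\qquad 1-\kp_R=(1+o(1))\,\la\eps\ell ,
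\label{om}
\end{equation}
and $\ln\la$ decreases by $O(\dt\ell^3)$ per step. On compact sets in $v,\la>0$, Assertion~2 yields (\ref{map}) with $\eta=o(1)$, $u$ asymptotically affine in $\ln\la$, and
\begin{equation}
F=v\ln\frac v\la-v+\sin^2\frac\theta2,\qquad X_F=\Bigl(\frac12\sin\theta,\,-\ln\frac v\la\Bigr).
\label{F}
\end{equation}

The function $F$ has a minimum $-\la$ at $(\la,0)$ and saddles at $(\la,\pm\pi)$ on the level $1-\la$. On the line $v=0$, which is the separatrix of the original pendulum, its least value is $0$. Hence the closed curves around the minimum fill the region
\[
G_\la=\{|\theta|<\pi,\ F<F_b\},\qquad F_b=\min(0,1-\la).
\]
Its boundary passes through the saddles if $\la>1$ and touches $v=0$ if $\la<1$. Its area is
\begin{equation}
\Sigma(\la)=4\int_0^\infty\arcsin\sqrt{\bigl[F_b+v-v\ln(v/\la)\bigr]_+}\;dv .
\label{Sigma}
\end{equation}
This function increases continuously and strictly from $0$ to $\infty$. To see this, put $U(x)=x\ln x-x+1$. For $\la\le1$ the region is $U(v/\la)+\la^{-1}\sin^2(\theta/2)<1$. For $\la\ge1$ it is $\la U(1+y/\la)+\sin^2(\theta/2)<1$ with $y=v-\la$, and the first term decreases with $\la$ by convexity.

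Let $J$ denote the area enclosed by a level curve of (\ref{F}). For any large fixed $M$, every solution satisfies
\begin{equation}
J=J_0+o(1)\quad\text{at }\la=M,\qquad J_0=\frac{\pi^2I_0}{2\eps\ell^2}.
\label{entry}
\end{equation}
Indeed, for $\la\asymp m\gg1$, in the coordinates $((v-\la)/\sqrt m,\theta)$, the function $F+\la$ differs from a pendulum by $O(m^{-1/2})$. So at $\la=M'>M$, formula (\ref{tr}) gives $\sqrt J=\sqrt{J_0}+O(M'^{-1/4})+o(1)$. From $M'$ down to $M$ apply Assertion~1 on dyadic blocks, in the same coordinates, to $F$ itself. Now $\eta=o(1)$, the step is $O(1/(\ell\sqrt M))$, and the constant $c$ is independent of $M'$. Thus $J$ changes by $o(1)$. Since $M'$ is arbitrary, (\ref{entry}) follows.

\section{Arrival at the separatrix at small initial actions}

Close to $v=0$, Assertion~2 does not apply. There the pendulum could linger near the top and lose its phase in a single swing. We show that it cannot do this while $H_0<1$. Primes denote values at the next zero of $Q$.

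\begin{assertion}
Fix $\beta>0$. Let $\ell^{-3}\le\la\le1$, $0<v\le e^2$ and $|\theta|\le\pi-\beta$. For small $\eps$, either $H_0$ reaches $1$ during the swing and within time $3\ell$, or the swing is completed with $H_0<1$ and
\begin{equation}
v'-v=\frac\nu2\sin\theta+O\Bigl(\frac{\ln\ell}{\ell^2}\Bigr),\qquad
\theta'-\theta=O\Bigl(\frac{\ln\ell}\ell\Bigr).
\label{real}
\end{equation}
In the second case $\tau_n-t_n$ decreases by at least $1$ if $\la\le c_*\ell^{-2}$, where $c_*=c_*(\beta)>0$.
\end{assertion}

\begin{proof}
In the notation of (\ref{swing}), put
\[
X=2\cos(Q/2)-P,\qquad Y=2\cos(Q/2)+P,\qquad \rho=\sin(Q/2).
\]
Then $XY=2w$, so $0<X,Y<4$ while $H_0<1$. These variables satisfy the exact equations
\begin{equation}
\dot X=\rho X+\eps\sin\psi,\qquad \dot Y=-\rho Y-\eps\sin\psi .
\label{XY}
\end{equation}
Follow the swing until it ends, $H_0$ reaches $1$, or $s=3\ell$, whichever comes first. Call this time $s_1$.

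On $[0,s_1]$ we have $w=O(\eps\ell)$, so the time spent in $Q\le\pi/2$ is bounded. For $\pi/2\le Q\le\pi$ we have $1-\rho\le\sin Q$. Integration of (\ref{swing}) gives $\int_0^{s_1}\sin Q\,ds\le4+3\eps\ell$. Consequently
\begin{equation}
\int_0^{s_1}(1-\rho)\,ds\le C .
\label{rho}
\end{equation}

Let $s_0=\max(0,t_n-\tau_n)\le\ell$, and suppose that $s_1\ge s_0+1$. By (\ref{XY}),
\[
X(s_1)\ge\eps\exp\Bigl(\int_{s_0}^{s_1}\rho\Bigr)\int_{s_0}^{s_1}\exp\Bigl(-\int_{s_0}^s\rho\Bigr)\sin\psi\,ds .
\]
Since $0\le\psi(s_0)\le\pi-\beta$, the sine is nonnegative on $[s_0,s_0+\beta\ell/4]$. The first unit of time contributes at least $c/\ell$ to the last integral. By (\ref{rho}), times beyond $s_0+\beta\ell/4$ contribute $O(e^{-\beta\ell/4})$. Thus $4\ge X(s_1)\ge c\eps\ell^{-1}e^{s_1-s_0}$, and in all cases
\[
s_1-s_0\le T_*:=\ell+\ln\ell+C .
\]
In particular $s_1<3\ell$. Assume from now on that $H_0$ does not reach $1$. Then $s_1=\calT$ and
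\begin{equation}
\tau_{n+1}\le\max(\tau_n,t_n)+T_* .
\label{fw}
\end{equation}

Comparison with the separatrix solution $\pi-4\arctan e^{-s}$ by Gronwall's inequality gives
\begin{equation}
|Q-\pi|\le4e^{-s}+C\eps\ell e^s .
\label{gr}
\end{equation}
Hence $\calT\ge\ell-\ln\ell-C$, and $\theta'\ge-\pi+\beta/2$ by (\ref{om}). We can therefore repeat the argument for $Y$, backwards in time from the moment $\min(\tau_{n+1},t_{n+1})$, at which $\beta/3\le\psi\le\pi$. Enlarging $C$ if necessary, we get
\begin{equation}
\min(\tau_{n+1},t_{n+1})\le\tau_n+T_* .
\label{bw}
\end{equation}

Put $x=\tau_n-t_n$ and $E=T_*-(t_{n+1}-t_n)$. By (\ref{om}), $E=\ln(\la\ell^2)+O(1)$. Inequalities (\ref{fw}) and (\ref{bw}) read
\[
x'\le\max(x,0)+E,\qquad \min(x',0)\le x+E .
\]
They give $x'-x\le E$ unless $x<0<x'$. In that case they give $x'-x\le2E$. This proves the last claim of the assertion. Together with the lower bound on $\calT$, it also proves $\calT=\ell+O(\ln\ell)$ and the second formula in (\ref{real}).

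By (\ref{gr}) we now have $\int_0^\calT|Q-\pi|\,ds=O(\ln\ell)$. Integration by parts gives
\[
w'-w=-\eps\int_0^\calT Q\,\dot\psi\cos\psi\,ds=2\pi\eps\sin\theta+O(\eps\ln\ell/\ell),
\]
which is the first formula in (\ref{real}).
\end{proof}

It follows that an orbit which is still in $G_\la$ at a fixed $\la<1$ can no longer escape.

\begin{assertion}
Fix $0<\la_1<1$ and $0<f<(1-\la_1)/2$. Suppose that at $\la=\la_1$ a solution is in the resonance and has $F\le f$. Then for small $\eps$ its resonance ends at the separatrix, at some $\la\ge c\ell^{-2}$. The end comes at most $C\ell$ steps after $F$ first exceeds $f$, if it ever does.
\end{assertion}

\begin{proof}
The inequality $F\le2f$ implies $v\le e^2$ and $\sin^2(\theta/2)\le2f+\la_1<1$. So Assertion~3 applies while $F\le2f$ and $\la\ge\ell^{-3}$, and no escape occurs there. For $v\ge C_1/\ell$, with $C_1$ large, Assertion~2 with $d=w$ and (\ref{om}) give in addition
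\begin{equation}
\theta'-\theta=-\nu\ln\frac v\la+O\Bigl(\frac{\ln^2\ell}{\ell^2}+\frac1{\ell^2v}\Bigr).
\label{th}
\end{equation}
For every completed swing we then have
\begin{equation}
|F'-F|\le\frac{C\ln^2\ell}{\ell\,(1+\ell v)} .
\label{dF}
\end{equation}
For $v\ge C_1/\ell$ this follows from Taylor's formula, since the leading terms of (\ref{real}) and (\ref{th}) cancel and $\ln(v/\la)=O(\ln\ell)$. For $v<C_1/\ell$ it follows from (\ref{real}), since $v\ln(v/\la)-v=O(\ln\ell/\ell)$ both before and after the step.

Suppose that $F$ exceeds $f$. At the first such step $F=f+o(1)$. Follow the orbit while $f/2\le F\le2f$ and $H_0<1$. Where $\sin^2(\theta/2)\le f/3$, we have $v(\ln(v/\la)-1)\ge f/6$. There $\ln(v/\la)\ge1$ and $v\ge c/\ln\ell$, so $\theta'-\theta\le-\nu/2$ by (\ref{th}).

Define $\theta_f\in(0,\pi)$ by $\sin^2(\theta_f/2)=f/4$. Since the steps in $\theta$ are $o(1)$, the orbit can visit the zones $\theta>\theta_f$, $|\theta|\le\theta_f$ and $\theta<-\theta_f$ only in this order. In the first zone $v$ increases by at least $c/\ell$ per step, and in the third it decreases by at least $c/\ell$ per step. Thus there are $O(\ell)$ steps in all, and $\sum(1+\ell v)^{-1}=O(\ln\ell)$. By (\ref{dF}) the total change of $F$ is $O(\ln^3\ell/\ell)$. The orbit can neither leave the band $f/2\le F\le2f$ nor stay in it for more than $C\ell$ steps. Therefore $H_0$ reaches $1$.

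Finally, once $\la\le c_*\ell^{-2}$, every swing decreases $\tau_n-t_n$ by at least $1$. As $|\tau_n-t_n|\le\ell$, the resonance must end within $O(\ell)$ further steps.
\end{proof}

Now take $a=\eps\ell^2$ and fix $M$ as in (\ref{entry}). Apply the last part of Assertion~1 to the Hamiltonian (\ref{F}) on $1/2\le\la\le M$, with $c=\pi(N+1)$. Then $\sigma^{-1}e^{-c/\nu}=O(\eps)$. Every solution with $J_0\le r/2$ therefore arrives at $\la=1/2$ inside $G_\la$, where $F<0$, and Assertion~4 applies to it. If $J_0=o(1)$, the value $1/2$ can be replaced by any smaller positive constant. In view of (\ref{om}), we have proved the following.

\begin{result}
Let $\eps^N\le\dt=o(\eps^{3/2}\ell)$. There is a constant $j_0=j_0(N)>0$ such that, for small $\eps$, every solution of (\ref{H}) with $I_0\le j_0\eps\ell^2$ is captured and stays in the resonance until it reaches the separatrix. At that moment
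\[
c\,\eps/\ell\le1-\kp_{end}\le\eps\ell .
\]
If $I_0=o(\eps\ell^2)$, in particular if the pendulum starts at rest, then $1-\kp_{end}=o(\eps\ell)$.
\end{result}

\section{Threshold for escape and the energy at the end of the resonance}

For $J$ and $\la$ of order one, the term $e^{-c/\nu}$ in (\ref{adi}) is only a fixed power of $\eps$, which may exceed $\sigma$. So we cannot rule out that some solutions are carried away by secondary resonances. We show that such solutions are few. As in Kasuga's proof of the adiabatic theorem \cite{Kas}, we integrate the variation of an invariant of the frozen system over the phase space. Here the invariant is built from KAM curves.

\begin{assertion}
In the setting of Assertion~1, let $F$ be fixed and $\eta\to0$. Assume that for no $u$ is the frequency $\alpha(J,u)$ of the flow of $F$ independent of $J$. Let $J_1<J_2$ be smaller than the areas of all the discs $D_u$. Then the points with $J\le J_1$ whose orbits reach $J\ge J_2$ have area $o(1)$.
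\end{assertion}

\begin{proof}
Use the coordinates $\zeta$ with $J=\pi|\zeta|^2$. First consider a closed annulus and a closed interval of $u$ on which $\pt_J\alpha\ne0$. We show that the orbits crossing this annulus during this interval have area $o(1)$.

With $m=\lfloor1/\nu\rfloor$, the maps $\Phi_u^m$ converge in a complex neighbourhood to the rotation by $\alpha(J,u)$. Fix a small $b>0$, and let $\calC$ be the set of $x$ with $|kx-2\pi l|\ge b/k^2$ for all integers $k\ne0$ and $l$. We use the KAM theorem with a parameter (\cite{Po,BHS}; see \cite{PT} for families of exact symplectic maps). For such a family of perturbations of twist maps it provides a function $\tilde\alpha(\zeta,u)$, tending to $\alpha$ in $C^1$, with the following property. Away from the boundary of the annulus, each curve $\tilde\alpha(\cdot,u)=x\in\calC$ is invariant under $\Phi_u^m$, and the map on it is conjugate to the rotation by $x$.

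Such a curve meets its image under $\Phi_u$, by preservation of area. The intersection is closed and $\Phi_u^m$-invariant, so it is the whole curve. Thus these curves, and the annuli between them, are invariant under $\Phi_u$ itself.

Take a smooth function of $J$ that equals $0$ near the inner boundary of the annulus and $1$ near the outer one, and write it as $h(\alpha(J,u),u)$. Then $h_x\alpha_u+h_u=0$. Let $\chi$ be a primitive of the indicator function of $\calC$, chosen so that $\chi(x)=x+O(b)$ on the range of $\alpha$. Put
\[
Z(\zeta,u)=h\bigl(\chi(\tilde\alpha(\zeta,u)),u\bigr),
\]
extended by $0$ and $1$ off the annulus. This Lipschitz function is constant on each gap between the invariant curves, so it is exactly invariant under $\Phi_u$.

Where $\tilde\alpha\in\calC$ we have $\pt_uZ=O(b)+o(1)$ almost everywhere. On the remaining set, which has area $O(b)$, this derivative is bounded. Along an orbit, $Z$ changes in one step by $Z(\zeta_{n+1},u_{n+1})-Z(\zeta_{n+1},u_n)$. Since the maps preserve area, the integral over all orbits of the total variation of $Z$ is at most
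\[
\iint|\pt_uZ|\,d^2\zeta\,du=O(b)+o(1).
\]
A crossing orbit has variation at least $1$, and $b$ is arbitrary. So the crossing orbits have area $o(1)$. Call such an annulus a barrier.

In general, choose $\hat J\in(J_1,J_2)$ such that the analytic function $\pt_J\alpha(\hat J,\cdot)$ has only finitely many zeros, say $p$. Any annulus $|J-\hat J|<\beta$ contains another level on which $\pt_J\alpha\ne0$ at these $p$ values of $u$. Hence $[0,1]$ splits into at most $2p+1$ intervals, on each of which this annulus contains a barrier. Discard the orbits that cross a barrier, and those that lie in the annulus at an endpoint of an interval. The discarded area is $O((p+1)\beta)+o(1)$, and no other orbit passes from $J\le J_1$ to $J\ge J_2$. Since $\beta$ is arbitrary, the assertion follows.
\end{proof}

The Hamiltonian (\ref{F}) satisfies the condition on the frequency. For $\la\ge1$ the period tends to infinity at the boundary of $G_\la$. For $\la<1$, let $y(x)$ be the length of the interval $\{v:\ v\ln(v/\la)-v\le-x\}$. The area of $\{F\le-x\}$ is $\int y(x+\sin^2(\theta/2))\,d\theta$. Differentiating the lower endpoint of the interval, we find $y''(x)=-(1+o(1))/(x\ln^2x)$ as $x\to0$. A neighbourhood of $\theta=0$ therefore makes the second derivative of the area tend to $-\infty$, while the rest of the level curve is regular. So the period, which is minus the first derivative, is not constant.

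Let $a=j_1\eps\ell^2$. By (\ref{entry}), Assertion~5 and the monotonicity of $\Sigma$, the following holds for each fixed $\la>0$, with $j_1$ enlarged if necessary.

\medskip
\noindent$(*)$ \emph{Apart from a set of area $o(1)$, the solutions with $J_0<\Sigma(\la)$ are in the resonance and lie in $G_\la$ when this value of $\la$ is reached.}
\medskip

\noindent These solutions have total area $\Sigma(\la)$. Hence they fill $G_\la$ up to area $o(1)$ and leave no room there for others.

Fix $\la_2<\la_1$ on the same side of $1$, and a small $f>0$. Consider the solutions with $\Sigma(\la_2)<J_0<\Sigma(\la_1)$. By $(*)$ at $\la_1$, all but a set of area $o(1)$ lie in $G_{\la_1}$ at $\la=\la_1$. By $(*)$ at $\la_2$, those still in the resonance with $F\le F_b+f$ at $\la=\la_2$ have area at most that of the band $F_b\le F\le F_b+f$, plus $o(1)$. The area of this band tends to zero with $f$. For each of the remaining solutions, either the resonance ends between $\la_1$ and $\la_2$, or $F$ exceeds $F_b+f$ there.

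If $\la_1<1$, Assertion~4 shows that these solutions end at the separatrix, at some $\la\in[\la_2-o(1),\la_1]$.

If $\la_2>1$, take $2f<\la_2-1$. The set $\{F\le F_b+2f\}$ is then separated from $v=0$, so in it $H_0<1$ and (\ref{map}) holds. On the level $F=F_b+f$, which lies above the saddles, the flow of $F$ rotates in $\theta$. The map follows the flow with error $o(1)$ during $O(1/\nu)$ steps. An orbit arriving at this level therefore reaches $|\theta|\ge\pi$ within that many steps. Thus these solutions end by escape, at some $\la\in[\la_2-o(1),\la_1]$. At the escape $|\theta|=\pi+o(1)$ and $F\le F_b+2f$, which forces $v=\la+O(\sqrt f)$.

Now let $f\to0$ and take finer and finer partitions of the $\la$-axis, omitting small neighbourhoods of $0$ and $1$. For most initial data the resonance ends at $\la=\Sigma^{-1}(J_0)+o(1)$, and the type of the end changes at $J_0=\Sigma(1)$. By (\ref{Sigma}), this is the value $I_0=I_*$ of (\ref{thr}).

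\begin{result}
Let $a=j_1\eps\ell^2$ with any fixed $j_1\ge1$, and let $\eps^N\le\dt=o(\eps^{3/2}\ell)$. For most initial data with $I_0\le a$, the resonance ends at the separatrix if $I_0<I_*$, and ends by escape in the domain of oscillations if $I_0>I_*$. In both cases
\begin{equation}
1-\kp_{end}=(1+o(1))\,\eps\ell\;\Sigma^{-1}\Bigl(\frac{\pi^2I_0}{2\eps\ell^2}\Bigr).
\label{new}
\end{equation}
At an escape, the pendulum's own value of $1-\kp$ obeys the same formula.
\end{result}

It remains to consider $a\gg\eps\ell^2$. Let $d$ be the small value of $w_R$ at which $\calS=a$. By (\ref{S}), $\eps\ell\ll d\ll1$. Formula (\ref{tr}) with $d_0=Cd$ gives $J=2\pi I_0+o(a)$. On compact ranges of $\la=w_R/d$, formula (\ref{par}) gives $\eta\to0$. After a constant rescaling the inner pendulum tends to the fixed Hamiltonian $p^2/(2\la)+\sin^2(\theta/2)$. Its period is not constant, and its separatrix area increases with $\la$. By Assertion~2, $H_0<1$ on bounded sets of $p$. Hence $(*)$ and the argument for the case of escape apply without change. Most solutions escape when $\calS=2\pi I_0(1+o(1))$. Solving (\ref{S}) for $w_R$ and using $w_R\approx4(1-\kp_R)$, we obtain the last statement.

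\begin{result}
Let (\ref{range}) hold with $a/(\eps\ell^2)\to\infty$. For most initial data with $I_0\le a$, the resonance ends by escape in the domain of oscillations, and (\ref{old}) holds with relative error $o(1)$.
\end{result}

The two laws match, since $\Sigma(\la)\approx8\sqrt{2\la}$ as $\la\to\infty$, and then (\ref{new}) turns into (\ref{old}). In the opposite limit (\ref{Sigma}) gives $\Sigma(\la)\approx2\sqrt\pi\,(2e\la/3)^{3/2}$. So at small fixed values of $I_0/I_*$ the quantity $1-\kp_{end}$ scales as $I_0^{2/3}$, whereas (\ref{old}) would give $I_0^2$.

\end{document}
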